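\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\BF}{{\mathbb{F}}}
\newcommand{\rp}{{\BR P(2)}}
\newcommand{\cp}{{\BC P(2)}}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Real M-curves near a quadruple conic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Four of the six M-schemes of degree eight left open in Hilbert's sixteenth problem do not occur in a neighborhood of a quadruple conic. The proof also gives infinitely many M-schemes on Hirzebruch surfaces which are pseudoholomorphic but not algebraic.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a real ternary form of degree eight which defines a nonsingular curve in $\cp$. The real part of this curve consists of at most 22 ovals, and the curve is an M-curve if there are exactly 22. The isotopy class of the real part is its real scheme. We write $[a_1,\dots,a_m]$ for the scheme with $m$ outer ovals, lying outside one another, of which the $i$th contains $a_i$ empty inner ovals and nothing else. In Viro's notation, $[0,1,18]$ is $\langle 1\sqcup 1\langle 1\rangle\sqcup 1\langle 18\rangle\rangle$.

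Hilbert's sixteenth problem asks for the real schemes of M-curves. Eight is the lowest degree in which the answer is unknown. Since the work of Chevallier \cite{C} and Orevkov \cite{O2,O3} in 2002, six schemes have remained undecided:
\begin{equation}\label{four}
[0,1,18],\qquad [0,4,15],\qquad [0,7,12],\qquad [0,9,10],
\end{equation}
\begin{equation}\label{two}
\langle 4\sqcup 1\langle 2\sqcup 1\langle 14\rangle\rangle\rangle,\qquad
\langle 14\sqcup 1\langle 2\sqcup 1\langle 4\rangle\rangle\rangle .
\end{equation}
All six are realized by real pseudoholomorphic curves \cite{O2}. So no restriction of topological origin, such as the Arf invariant congruences of Gilmer \cite{G}, can exclude them.

\begin{thm}\label{conic}
Let $Q$ be a nondegenerate real ternary quadratic form. Then $Q^4$ has a neighborhood $U$ in the space of real forms of degree eight with the following property. If $f\in U$ is nonsingular and has real scheme $[a,b,c]$ with $a+b+c=19$, then this scheme is one of
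\[
[0,0,19],\ [0,2,17],\ [0,5,14],\ [0,8,11],\ [1,1,17],\ [1,7,11],\ [5,7,7].
\]
In particular none of the schemes \eqref{four} occurs in $U$.
\end{thm}

No genericity is assumed of the perturbation $f-Q^4$. It follows that the same conclusion holds near every form whose $GL_3(\BR)$-orbit has $Q^4$ in its closure. This includes every octic with an affine equation $(y-x^2)^4+\sum_{i+2j>8}c_{ij}x^iy^j=0$. An example is a union of four maximally tangent conics, the starting point of \cite{C}. For comparison, Geiselmann, Joswig, Kastner and Wack \cite{GJKW} have determined the M-schemes of degree eight which come from primitive combinatorial patchworking, and Demory \cite{D} has shown that non-primitive triangulations add none. Theorem \ref{conic} concerns an open set of forms rather than a method of construction.

Curves near a quadruple conic resemble curves on the Hirzebruch surface $\BF_4$. Give $\BF_n$ its standard real structure, and let $E$ be its exceptional section. A curve on $\BF_n$ is tetragonal if it is disjoint from $E$ and has intersection number four with a fiber. A nonsingular tetragonal curve has genus $6n-3$, so it is an M-curve if it has $6n-2$ real components. By a real pseudoholomorphic curve on $\BF_n$ we mean a smooth conjugation invariant surface which is $J$-holomorphic for some tame, conjugation anti-invariant $J$ such that $E$ and all the fibers are $J$-holomorphic as well. Let
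\[
\Sigma_n=[0,\underbrace{1,\dots,1}_{n-3},4n+2].
\]
This scheme has $6n-2$ ovals, and $\Sigma_4=[0,1,18]$.

\begin{thm}\label{hirz}
For each even $n\ge 4$, the scheme $\Sigma_n$ is realized by a real pseudoholomorphic tetragonal curve on $\BF_n$, but not by a nonsingular real algebraic tetragonal curve on $\BF_n$. The same is true of $[0,7,12]$ on $\BF_4$.
\end{thm}

Earlier examples which separate the two categories are surveyed in \cite[\S2]{O4}. Those of Orevkov and Shustin \cite{OS1,OS2} concern the position of a curve relative to a line. Those of \cite{O4} concern complex orientations of curves which are not maximal. Those of Welschinger \cite{W} violate B\'ezout's theorem for $E$, which cannot happen here. In Theorem \ref{hirz} only the nesting of the ovals is prescribed, and the curves are maximal.

These results fall short of a solution of the problem in degree eight. We do not prohibit the schemes \eqref{four} for curves far from a quadruple conic, and we prove nothing about the schemes \eqref{two}.

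As in \cite{G}, we attach a link to a hypothetical curve and use the fact that it bounds a very simple surface. Our link is a closed braid, following Orevkov \cite{O1,O2}; it is described in section two. It depends on twisting numbers which cannot be read from the real picture. In section three we find a quadratic equation for these numbers. In section four we bound them, using the cubic resolvent, a tool we take from Orevkov and Shustin \cite{OS2}. This is the only step of the prohibitions which is not topological. In section five we compare the equation with the bound, and in the last section we construct the pseudoholomorphic curves.

\section{Braids of tetragonal curves}

Fix an even $n\ge4$. Let $L=\BF_n\setminus E$, the total space of $\mathcal O(n)$ over $\BC P(1)$. Its real part is a cylinder. We call a smooth closed conjugation invariant surface $A\subset L$ \emph{braided} if the following hold.
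\begin{enumerate}
\item The projection $A\to\BC P(1)$ is a four-sheeted branched covering with finitely many critical points.
\item In base and fiber coordinates $x,y$ centered at a critical point, $A$ is given by $x=\Lambda(y^m)+O(|y|^{m+1})$, where $m\ge2$ and $\Lambda$ is an orientation preserving $\BR$-linear isomorphism.
\item A real fiber contains at most one critical point, and there $m=2$.
\end{enumerate}
A generic real algebraic tetragonal curve is braided.

Plane octics give further examples. Put $Q=X^2+Y^2-Z^2$ and $o=(0:0:1)$. Let $\Pi$ be the set of points $(X:Y:iZ)$ with $X,Y,Z$ real. It misses the conic $Q=0$, and it meets $\rp$ in $o$ and the line $Z=0$.

\begin{prop}\label{octic}
Let $A$ be a nonsingular real octic disjoint from $\Pi$, and suppose $o$ lies on no bitangent or inflectional tangent. Then $A$ is a braided surface with $n=4$, under an equivariant identification of $\cp\setminus\Pi$ with a disk bundle in $L$. The fibers over the real points of the base are the sets $\{(r\cos\theta:r\sin\theta:1):\operatorname{Re}r>0\}$.
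\end{prop}

\begin{proof}
$\Pi$ is the fixed set of $c(X:Y:Z)=(\bar X:\bar Y:-\bar Z)$. Each point outside $\Pi$ lies on exactly one $c$-invariant line. Such a line is cut by $\Pi$ into two disks, which $c$ interchanges. So each disk meets the conic once, transversally. Thus $\cp\setminus\Pi$ is fibered over the conic by holomorphic disks, equivariantly for the usual conjugation. The Riemann maps of the fibers identify it with a disk bundle in a line bundle of degree four with an antilinear involution. Over $\BC P(1)$ such a bundle is determined smoothly by its degree.

The number of points of $A$ in a fiber, counted with multiplicity, is constant, and two fibers together contain eight. So it is four. Since the fibers are holomorphic, a point where $A$ has contact of order $m$ with a fiber has the form required in the second condition. Such points are isolated. The third condition follows from the hypothesis on $o$.
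\end{proof}

Let $\sigma_1,\sigma_2,\sigma_3$ be the counterclockwise half twists which generate the braid group $B_4$. We read words from left to right, and put
\[
\Delta=(\sigma_2\sigma_1\sigma_3)^2,\qquad \rho=\sigma_1\sigma_3^{-1},\qquad
\tau=\sigma_1\sigma_3\sigma_2\sigma_1^{-1}\sigma_3^{-1}.
\]
Conjugation by $\Delta$ interchanges $\sigma_1$ and $\sigma_3$ and fixes $\sigma_2$. A \emph{band} is a conjugate of $\sigma_1$.

Let $A$ be braided. Trivialize $L$ along $\BR P(1)$ by a real section. Travel around $\BR P(1)$, passing each critical value through the upper half-plane. The four points of $A$ in the fiber trace a braid $\beta$. The following observation goes back to Rudolph \cite{R} and is the basis of \cite{O1}.

\begin{prop}\label{qp}
$\beta\Delta^n$ is a product of bands.
\end{prop}

\begin{proof}
A trivialization of $L$ over the upper hemisphere differs from the real one by $n/2$ full turns, and in it the braid is $\beta\Delta^n$. This braid is therefore a product of conjugates of the local braids at the critical points over the open hemisphere. Each of these is conjugate to $\sigma_1\cdots\sigma_{m-1}$.
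\end{proof}

From now on the real part of $A$ is nonempty and consists of contractible ovals. The real critical values divide $\BR P(1)$ into arcs. Over every second arc there are two real points of $A$ in the fiber. Over each of the others there are four or none, and we call these arcs \emph{special}.

Over a special arc with real points $y_1<y_2<y_3<y_4$, a pair $y_i,y_{i+1}$ is born at the start and a pair $y_j,y_{j+1}$ dies at the end. We say the arc has type $(i,j)$. If exactly one of $i,j$ is $2$, the arc is a \emph{zigzag}.

A special arc with no real points is a \emph{gap}. Over a gap, let $w_1,w_2$ be the two points of $A$ in the upper half-plane of the fiber, with $w_2$ real at the start. Choose a continuous argument of $w_1-w_2$ which starts in $(0,\pi)$. It ends in an interval $(k\pi,(k+1)\pi)$, and we call $k$ the \emph{twisting number}. We give the types $(1,3)$ and $(3,1)$ the twisting numbers $1$ and $-1$. Gaps and arcs of these two types are called \emph{cuts}. Cuts and arcs of the types $(1,1)$ and $(3,3)$ are called \emph{handles}.

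\begin{prop}\label{letters}
Up to conjugacy, $\beta$ is the product, in order, of one letter for each special arc. The letter is $\sigma_2^{-1}$ for type $(2,2)$, and the inverse of a band for a zigzag. It is $\rho^k\tau^{-1}$ for a cut with twisting number $k$. It is $\rho^{\epsilon}\tau^{-1}\rho^{-\epsilon}$ for the types $(1,1)$ and $(3,3)$, with $\epsilon=1$ and $\epsilon=-1$ respectively.
\end{prop}

\begin{proof}
The configurations of four real points form a contractible set, as do those with two real points and a conjugate pair. Let $\gamma_j$ be the path from the first set to the second which gives $y_j,y_{j+1}$ a clockwise quarter turn about their midpoint. As $x$ passes above $0$, $\sqrt{\pm x}$ makes a clockwise quarter turn. So the death of this pair is the path $\gamma_j$, and its birth is $\gamma_j^{-1}\sigma_j^{-1}$.

Sliding the conjugate pair past the next real point shows that $\gamma_j\gamma_{j+1}^{-1}=\sigma_{j+1}\sigma_j^{-1}$. Hence $\gamma_2\gamma_j^{-1}=\sigma_j\sigma_2^{-1}$ for all $j$. Using $\gamma_2$ to move the base point, we find that type $(i,j)$ contributes
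\[
\gamma_2\gamma_i^{-1}\sigma_i^{-1}\gamma_j\gamma_2^{-1}
=\sigma_i\sigma_2^{-1}\sigma_i^{-1}\sigma_2\sigma_j^{-1}
=\sigma_i^2\sigma_2^{-1}\sigma_i^{-1}\sigma_j^{-1}.
\]
This is $\sigma_j^{-1}$ if $i=2$ and $\sigma_i\sigma_2^{-1}\sigma_i^{-1}$ if $j=2$. In the other four cases it is the stated letter.

Over a gap with $k=0$, the first and fourth points make a clockwise half turn along a segment which passes below the second point and above the third. This is $\tau^{-1}$. Halfway through it, the first two points are in the upper half-plane. For general $k$ they make $k$ additional counterclockwise half turns about each other, and the other two make $k$ clockwise ones. This gives $\rho^k\tau^{-1}$.
\end{proof}

We call $A$ \emph{extremal} if its real scheme is $[a_1,\dots,a_{n-1}]$ with $\sum a_i=5n-1$. All the schemes in the two theorems are of this kind.

\begin{prop}\label{word}
An extremal braided surface has $n-1$ handles. Let $h_1,\dots,h_{n-1}$ be their letters in cyclic order, and let $n_r$ be the number of arcs of type $(2,2)$ between handles $r-1$ and $r$. Put
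\[
\beta_0=\sigma_2^{-n_1}h_1\cdots\sigma_2^{-n_{n-1}}h_{n-1}.
\]
Then $\beta_0\Delta^n$ is a product of two bands, and every $n_r$ is odd. The empty outer ovals correspond to the handles which are not cuts. The nonzero $a_i$ are the sums of the $n_r$ between consecutive cuts.
\end{prop}

\begin{proof}
Over an arc of type $(2,2)$ the two middle branches form an inner oval. Conversely, a fiber through the interior of an inner oval has four real points, of which the middle two lie on that oval. So the inner ovals correspond to the arcs of type $(2,2)$.

Consider the region inside the outer ovals and outside the inner ones. Over an arc which is not special it is a strip. The strip continues across a zigzag, and acquires a hole over an arc of type $(2,2)$. Over an arc of type $(1,1)$ or $(3,3)$ it continues, and there is a separate disk beside it. Over a cut it ends and a new strip begins. There is at least one cut, since all ovals are contractible. So the region has as many components as there are handles, and there are $n-1$ handles. The last two assertions follow once we know that the $n_r$ are odd, and hence nonzero.

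Deleting the letter of a zigzag multiplies $\beta$ by a band. So $\beta_0\Delta^n$ is a product of bands. Each letter has exponent sum $-1$, so the number of bands is $6n-(5n-1)-(n-1)=2$.

Now map $B_4$ onto $B_3$ by $\sigma_3\mapsto\sigma_1$. Then $\Delta$ goes to the full twist and each $h_r$ goes to $\sigma_1^2\sigma_2^{-1}\sigma_1^{-2}$. Each of the $6n-2$ letters interchanges the last two strands. So the image of $\beta_0\Delta^n$ is a pure braid, with linking numbers
\[
\lk_{23}=1-2n,\qquad \lk_{12}=n+s,\qquad \lk_{13}=n-s.
\]
Here $s$ is a sum of $n-1$ signs, one for each handle, given by the parity of its position in the word. If a product of two bands is pure, both interchange the same two strands, and those strands have linking number one. So $|s|=n-1$. Thus all handles have positions of the same parity, and every $n_r$ is odd.
\end{proof}

\section{An equation for the twisting numbers}

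We let $B_4$ act on $\BR^3$ on the right by
\begin{align*}
(u,v,w)\sigma_1&=(u+v+1,\ v,\ w-v-1),\\
(u,v,w)\sigma_2&=(u,\ v-u,\ w),\\
(u,v,w)\sigma_3&=(u+v-1,\ v,\ w+v-1).
\end{align*}
The braid relations are checked by substitution. This is an affine form of the Burau representation at $-1$. We have
\begin{equation}\label{act}
\begin{gathered}
(u,v,w)\rho^i=(u+2i,\ v,\ w-2iv),\qquad (u,v,w)\Delta=(-u,-v,w-4),\\
(u,v,w)\tau^{-1}=(-u-4v,\ u+3v,\ w).
\end{gathered}
\end{equation}
On the $(u,v)$-plane a band acts as a shear with a line of fixed points, its axis. It fixes every point of $\BR^3$ lying over the axis.

Let $A$ be extremal, with the notation of Proposition \ref{word}. We take indices modulo $n-1$. Define a function of $\xi\in\BR^{n-1}$ by
\[
\Phi(\xi)=\sum_r 4(n_r-1)\xi_r^2+\sum_r e_r,
\]
where
\[
e_r=\begin{cases}
(\xi_r+\xi_{r+1}-k)^2 &\text{if } h_r=\rho^k\tau^{-1},\\
(\xi_r+\xi_{r+1})^2-4\epsilon(\xi_r-\xi_{r+1}) &\text{if } h_r=\rho^\epsilon\tau^{-1}\rho^{-\epsilon}.
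\end{cases}
\]

\begin{prop}\label{min}
The minimum of $\Phi$ is $4n$.
\end{prop}

\begin{proof}
Write $h_r=\rho^{i_r}\tau^{-1}\rho^{-j_r}$, so that $(i_r,j_r)$ is $(k,0)$ or $(\epsilon,\epsilon)$. Then $\Phi=\xi\cdot M\xi-2c\cdot\xi+\kappa$, where
\begin{gather*}
(M\xi)_r=\xi_{r-1}+(4n_r-2)\xi_r+\xi_{r+1},\\
c_r=i_r+j_r+i_{r-1}-3j_{r-1},\qquad \kappa=\sum_r(i_r^2+2i_rj_r-3j_r^2).
\end{gather*}
All $n_r$ are at least one and some are larger, so $M$ is positive definite. The minimum is $\kappa-c\cdot\xi$, where $M\xi=c$.

Take a point whose first two coordinates are preserved by $\beta_0$, and follow it through the word. During $\sigma_2^{-n_r}$ its first coordinate is constant; call this coordinate $-2\xi_r$. Just before the factor $\tau^{-1}$ of $h_r$ the first coordinate is $2(i_r-\xi_r)$, and just after it is $2(j_r-\xi_{r+1})$. By \eqref{act}, the second coordinates at these two moments are
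\[
v_r=\tfrac12(\xi_r+\xi_{r+1}-i_r-j_r),\qquad
v_r'=\tfrac12(3\xi_{r+1}-\xi_r+i_r-3j_r).
\]
The factor $\sigma_2^{-n_r}$ gives $v_r-v'_{r-1}=-2n_r\xi_r$. These equations say that $M\xi=c$. The total increase of the third coordinate is
\begin{equation}\label{inc}
\sum_r(-2i_rv_r+2j_rv_r')=\kappa-c\cdot\xi=\min\Phi .
\end{equation}

The linear part of the action of $\beta_0$ on the plane is obtained by setting all $i_r$ and $j_r$ equal to zero. The same calculation shows that a vector fixed by it has $M\xi=0$, and so is zero. The linear part of $\Delta^n$ is the identity. Hence the two bands whose product is $\beta_0\Delta^n$ have axes which are not parallel. A point lying over the intersection of the axes is fixed by $\beta_0\Delta^n$. So $\beta_0$ preserves its first two coordinates and increases the third by $4n$. Now use \eqref{inc}.
\end{proof}

The minimum does not change if the cyclic order is reversed, with every $\epsilon$ changing sign. Nor does it change if all $k$ and $\epsilon$ change sign together.

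The next condition is an instance of the determinant test of \cite{O2}.

\begin{prop}\label{triples}
If $n=4$, then up to order $(n_1,n_2,n_3)$ is $(1,1,17)$, $(1,7,11)$ or $(5,7,7)$.
\end{prop}

\begin{proof}
Put $m_r=4n_r-2$. In the coordinates $(p,q)=(u,3u+4v)$, the linear part of $\sigma_2^{-n_r}h_r$ is $(p,q)\mapsto(-m_rp-q,\,p)$. So the linear part of $\beta_0\Delta^4$ has trace $m_1+m_2+m_3-m_1m_2m_3$. The linear part of a product of two bands has trace $2-d^2$, where $d$ is the determinant of primitive integer vectors along the two axes. As $m_1+m_2+m_3=70$, we conclude that
\[
D=2(2n_1-1)(2n_2-1)(2n_3-1)-17
\]
is a square. There are ten triples of odd positive integers with sum 19:
\[
\begin{array}{c|ccccc}
 &(1,1,17)&(1,3,15)&(1,5,13)&(1,7,11)&(1,9,9)\\
D&49&273&433&529&561\\ \hline
 &(3,3,13)&(3,5,11)&(3,7,9)&(5,5,9)&(5,7,7)\\
D&1233&1873&2193&2737&3025
\end{array}
\]
Only $49$, $529$ and $3025$ are squares.
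\end{proof}

\section{The cubic resolvent}

For a braided surface $A$, let
\[
N(A)=\sum(2|k|-1),
\]
summed over the twisting numbers $k$ of its cuts. We bound $N(A)$ using the symmetric polynomial
\[
B=(y_1+y_2-y_3-y_4)(y_1-y_2+y_3-y_4)(y_1-y_2-y_3+y_4)
\]
in the four points of a fiber. The squares of its factors are the roots of the cubic resolvent.

\begin{prop}\label{zeros}
$B$ vanishes at no fewer than $N(A)$ points of $\BR P(1)$.
\end{prop}

\begin{proof}
Over a gap, two of the factors are $2\operatorname{Re}(w_1-w_2)$ and $2i\operatorname{Im}(w_1-w_2)$, up to sign. The argument of $w_1-w_2$ runs from $(0,\pi)$ to $(k\pi,(k+1)\pi)$, and so passes at least $2|k|-1$ multiples of $\pi/2$. Over an arc of type $(1,3)$ or $(3,1)$, the factor $(y_4-y_3)-(y_2-y_1)$ changes sign.
\end{proof}

For an algebraic tetragonal curve, $B$ is a section of $\mathcal O(3n)$, and it is nonzero for a generic curve. So we have:

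\begin{prop}\label{boundF}
If $A$ is a generic real algebraic tetragonal curve on $\BF_n$, then $N(A)\le 3n$.
\end{prop}

For a plane octic the fibration in Proposition \ref{octic} is not holomorphic, and $B$ is not a polynomial. A weaker bound survives near $Q^4$.

\begin{prop}\label{boundP}
If $A$ is as in Proposition \ref{octic} and its equation $f$ is sufficiently close to $Q^4$, then $N(A)\le16$.
\end{prop}

\begin{proof}
For a form $f$, put
\[
\hat f(\theta,y)=f\bigl(\sqrt{1+y}\cos\theta,\ \sqrt{1+y}\sin\theta,\ 1\bigr),
\qquad |y|\le\tfrac14,\quad |\operatorname{Im}\theta|\le1 .
\]
Then $\hat Q=y$. For $f$ near $Q^4$, the function $\hat f(\theta,\cdot)$ has four roots, all small. Let $P=y^4+p_1y^3+p_2y^2+p_3y+p_4$ be the polynomial with these roots. It depends holomorphically on $\theta$ and $f$. For real $\theta$ its roots are the four points of $A$ in the fiber.

For $t=0,1$, let $B_t(f)$ be the function of $\theta$ obtained by evaluating $B$ on the numbers $y_i+ty_i^2$. Each $y+ty^2$ is a real holomorphic coordinate on a small disk in the fiber. A change $\phi$ between two such coordinates is joined to a linear one by the real embeddings $\phi(sy)/s$, so it does not alter the numbers $|k|$. By Proposition \ref{zeros}, both $B_0(f)$ and $B_1(f)$ have at least $N(A)$ real zeros modulo $2\pi$.

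Now $B_t$ is a polynomial in $p_1,\dots,p_4$, and it vanishes whenever $P$ is a square. So its linear part does not involve $p_1$ or $p_2$. Evaluating on $y^4+p_3y$ and on $y^4+p_4$ shows that the linear part is $-8p_3-32tp_4$. Since $\hat f$ is a unit times $P$, the derivative of $P$ at $f=Q^4$ in the direction of an octic form $h$ is the cubic Taylor polynomial of $\hat h$ in $y$. The derivative of $B_t$ at $Q^4$ is therefore
\[
D_t(h)=-8\,\partial_y\hat h(\theta,0)-32\,t\,\hat h(\theta,0).
\]
This is a trigonometric polynomial of degree at most eight. If $D_0(h)=D_1(h)=0$, then $h$ vanishes to second order along the conic, so $Q^2$ divides $h$.

Let $V$ be a linear complement to the multiples of $Q^2$ among the real octic forms. By the inverse function theorem, each $f$ near $Q^4$ can be written as $q^2+h$, with $q$ a quartic form near $Q^2$ and $h\in V$ small. If $f$ is nonsingular, then $h\ne0$. As $B_t(q^2)=0$, integrating the derivative of $B_t$ along the segment from $q^2$ to $f$ gives
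\[
B_t(f)=D_t(h)+o(|h|)\qquad\text{as } f\to Q^4,
\]
uniformly in $\theta$.

Suppose there are $f_\nu=q_\nu^2+h_\nu\to Q^4$ with $N>16$. We may assume that $h_\nu/|h_\nu|$ converges to some $h\in V$. Choose $t$ with $D_t(h)\neq0$. Then $B_t(f_\nu)/|h_\nu|$ converges to $D_t(h)$ uniformly on the strip. The limit has at most 16 zeros modulo $2\pi$, counted with multiplicity. By Hurwitz's theorem, $B_t(f_\nu)$ has at most 16 real zeros modulo $2\pi$ for large $\nu$. This is a contradiction.
\end{proof}

\section{Main results}

\begin{prop}\label{series}
If a braided surface $A$ has real scheme $\Sigma_n$, then $N(A)\ge 3n+6$.
\end{prop}

\begin{proof}
By Proposition \ref{word}, all handles but one are cuts. The two $n_r$ next to the remaining handle are odd, and their sum is one of the $a_i$. So this sum is $4n+2$. Put $g=n-2$. We may number the handles so that the first $g$ are cuts, with twisting numbers $k_1,\dots,k_g$, and
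\[
n_1=q+1,\qquad n_2=\dots=n_{n-2}=1,\qquad n_{n-1}=p+1.
\]
Here $p,q\ge0$ are even and $p+q=4n$. We may assume $\epsilon=1$.

Put $K=\sum(-1)^rk_r$, $d=\xi_{n-1}-\xi_1$ and $s=\xi_{n-1}+\xi_1$. With $\xi_1$ and $\xi_{n-1}$ fixed, the $g$ numbers $\xi_r+\xi_{r+1}-k_r$ are subject only to the condition that their alternating sum is $d-K$. So minimizing $\Phi$ over the other $\xi_r$ leaves
\[
\frac{(d-K)^2}{g}+p(s+d)^2+q(s-d)^2+s^2-4d.
\]
Minimizing over $s$ leaves $(d-K)^2/g+\gamma d^2-4d$, where $\gamma=4(n+pq)/(4n+1)$. Minimizing over $d$ gives $(\gamma K^2-4K-4g)/(1+g\gamma)$. Thus Proposition \ref{min} says that
\begin{equation}\label{K}
(n+pq)\bigl(K^2-(2n-2)^2+4\bigr)=(4n+1)(K+2n-2).
\end{equation}

If $K\le 2-2n$, the left side is positive and the right side is not. If $|K|<2n-2$, the left side is negative and the right side is positive. So $K\ge 2n-2$. Since $n+pq$ is even, \eqref{K} shows that $K$ is even. Then the left side is divisible by 8, and so $K+2n-2$ is. As $n$ is even, this gives $K\ge2n+2$. Finally $N(A)\ge 2K-g\ge3n+6$.
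\end{proof}

\begin{prop}\label{nine}
Let $A$ be an extremal braided surface with $n=4$. Then either its real scheme is one of the seven in Theorem \ref{conic}, or it is $[0,1,18]$ or $[0,7,12]$ and $N(A)\ge18$.
\end{prop}

\begin{proof}
We use Propositions \ref{word} and \ref{triples}. With three cuts the scheme is $[1,1,17]$, $[1,7,11]$ or $[5,7,7]$. With one cut it is $[0,0,19]$. With two cuts it is $[0,a,19-a]$, where $a\in\{1,5,7,11,17\}$. The case $a=1$ is Proposition \ref{series}, so only $a=7$ remains.

By the symmetries noted after Proposition \ref{min}, we may assume that $(n_1,n_2,n_3)$ is $(7,1,11)$ or $(7,5,7)$, and that
\[
h_1=\rho^k\tau^{-1},\qquad h_2=\rho\tau^{-1}\rho^{-1},\qquad h_3=\rho^l\tau^{-1}.
\]
Proposition \ref{min} reads $k^2+l^2-c\cdot M^{-1}c=16$. Here $c=(k+l,\,k+2,\,l-2)$, and $M$ has diagonal entries $4n_r-2$ and all other entries $1$.

For $(7,5,7)$ this equation is
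\[
688k^2-50kl+700l^2-173k+125l=12398 .
\]
Its discriminant with respect to $l$ is $55^2\cdot3\,(3827+52k-212k^2)$. The last factor is congruent to $k^2+k+2$ modulo 3, so it is prime to 3. Hence there is no integer solution.

For $(7,1,11)$ the equation is
\[
64k^2-2kl+124l^2-269k+29l=2414 .
\]
Its discriminant with respect to $k$ is $23^2(1305-12l-60l^2)$. The last factor is negative for $|l|\ge5$, and for $l=-4,\dots,4$ it equals
\[
393,\ 801,\ 1089,\ 1257,\ 1305,\ 1233,\ 1041,\ 729,\ 297 .
\]
So $l=-2$ or $l=3$, and the integer solutions are $(k,l)=(8,-2)$ and $(7,3)$. Both give $N(A)=18$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conic}]
If $Q$ is definite, forms near $Q^4$ have no real zeros. So assume $Q=X^2+Y^2-Z^2$. Choose an open $U$ so small that its curves miss $\Pi$ and Proposition \ref{boundP} applies. Let $f\in U$ be as in the theorem. After a perturbation which does not change the real scheme, Proposition \ref{octic} applies.

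Every real ray from $o$ meets the curve in at most four points, and in an even number counted with multiplicity. So $o$ lies outside all ovals or inside an inner oval. In the second case, a ray through an inner oval of a different outer oval would meet the curve six times. Thus the scheme is $[0,0,19]$. In the first case the curve is an extremal braided surface with $N\le16$, and Proposition \ref{nine} completes the proof.
\end{proof}

Proposition \ref{boundP} was needed only for $[0,1,18]$ and $[0,7,12]$. So the proof also shows that an octic $f$ with scheme $[0,4,15]$ or $[0,9,10]$ must meet $\Pi$. That is, $f(X,Y,iZ)$ must have a nontrivial real zero in every real coordinate system.

\begin{proof}[Proof of Theorem \ref{hirz}]
An algebraic curve with one of these schemes could be perturbed to a generic one. Propositions \ref{series} and \ref{nine} would then contradict Proposition \ref{boundF}. The pseudoholomorphic curves are constructed in the next section.
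\end{proof}

\section{The pseudoholomorphic curves}

We use the converse of Proposition \ref{qp}, which is due to Orevkov \cite{O2}. We include a proof for the case we need.

\begin{prop}\label{exist}
Take a cyclic sequence of special arcs, with a twisting number for each gap, and let $\beta$ be the product of their letters. If $\beta\Delta^n$ is a product of bands, then this sequence comes from a real pseudoholomorphic tetragonal curve on $\BF_n$.
\end{prop}

\begin{proof}
Choose a real analytic loop of real monic quartics, transverse to the discriminant, with the given special arcs. It defines a real holomorphic curve over a thin annulus around $\BR P(1)$. In the upper complementary disk choose one small disk for each band. Over it place the curve $y^2=x$ and two constant sheets. The factorization of $\beta\Delta^n$ says that the resulting map to the configuration space of four points extends over the rest of the upper disk. Extend it smoothly, and reflect by conjugation. We obtain a braided surface $A$ which is holomorphic near its critical points.

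Elsewhere $A$ is locally a graph $y=s(x)$. The forms $\bar\partial s$ give a section along $A$ of the bundle of $(0,1)$-forms on the base with values in the vertical tangent bundle. It vanishes near the critical points. Extend it to a conjugation invariant section $\alpha$ with compact support in $L$. Let $J$ be the structure whose $(1,0)$-forms are spanned by $dx$ and $dy-\alpha$. Then $A$, $E$ and the fibers are $J$-holomorphic. Moreover $J$ is tamed by an anti-invariant K\"ahler form plus a large multiple of the pullback of the area form of the base.
\end{proof}

Put $\Theta=(\sigma_1\sigma_2)^3$ and $\Omega=\Delta^2\Theta^{-1}=\sigma_3\sigma_2\sigma_1^2\sigma_2\sigma_3$. Both commute with $\sigma_1$ and $\sigma_2$. Write $G_k=\rho^k\tau^{-1}$ for the letter of a gap, and $O=\rho\tau^{-1}\rho^{-1}$ for the letter of type $(1,1)$. From $\Delta=(\sigma_2\sigma_1\sigma_3)^2$ and $\Theta=(\sigma_2\sigma_1^2)^2$ we get
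\begin{equation}\label{short}
G_k\sigma_2^{-1}=\sigma_1^{2+k}\sigma_3^{2-k}\Delta^{-1},\qquad
O\sigma_2^{-1}=\sigma_1^4\Theta^{-1}.
\end{equation}
The braid relation gives $\sigma_2^{-m}\sigma_3\sigma_2=\sigma_3\sigma_2\sigma_3^{-m}$, and hence
\begin{equation}\label{key}
\sigma_1^{-2}\sigma_2^{-m}\Omega=\sigma_3\,(\sigma_1^{-2}\sigma_2\sigma_1^2)\,\sigma_3^{-m}\sigma_2\sigma_3 .
\end{equation}
We write $\sim$ for conjugacy.

\subsection{A curve with scheme $\Sigma_n$}

Take
\[
\beta=O\,\sigma_2^{-(4n+1)}\,(G_0\sigma_2^{-1})^{n-3}\,G_{2n+2}\,\sigma_2^{-1}.
\]
The corresponding real scheme is $\Sigma_n$. Since $n-3$ is odd, \eqref{short} and \eqref{key} give
\begin{align*}
\beta\Delta^n&=\sigma_1^4\,\Omega\,\sigma_2^{-4n}\sigma_1^{-6}\sigma_3^{4n-2}
\sim\sigma_1^{-2}\sigma_2^{-4n}\,\Omega\,\sigma_3^{4n-2}\\
&\sim(\sigma_1^{-2}\sigma_2\sigma_1^2)(\sigma_3^{-4n}\sigma_2\sigma_3^{4n}).
\end{align*}
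This is a product of two bands, so Proposition \ref{exist} applies.

\subsection{A curve with scheme $[0,7,12]$}

Take $n=4$ and
\[
\beta=O\,\sigma_2^{-11}\,G_{-2}\,\sigma_2^{-7}\,G_8\,\sigma_2^{-1}.
\]
The corresponding real scheme is $[0,7,12]$. In the same way,
\begin{align*}
\beta\Delta^4&=\sigma_1^4\,\Omega\,\sigma_2^{-10}\sigma_3^4\sigma_2^{-6}\sigma_3^{10}\sigma_1^{-6}\\
&\sim(\sigma_1^{-2}\sigma_2\sigma_1^2)\ \sigma_3^{-10}(\sigma_2\sigma_3^5\sigma_2^{-6}\sigma_3)\sigma_3^{10}.
\end{align*}
Here $\sigma_2\sigma_3^5\sigma_2^{-6}\sigma_3=(\sigma_3^{-1}\sigma_2^5)\,\sigma_3\,(\sigma_3^{-1}\sigma_2^5)^{-1}$ is a band. So Proposition \ref{exist} applies again, and the proof of Theorem \ref{hirz} is complete.

Pseudoholomorphic plane octics with the schemes $[0,1,18]$ and $[0,7,12]$ were first constructed in \cite{O2}, and our two curves on $\BF_4$ may well be equivalent to those. What is new for $n=4$ is that no algebraic curve on $\BF_4$, and no octic near a quadruple conic, has either scheme.

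\begin{thebibliography}{GJKW}

\bibitem[C]{C} B. Chevallier, \emph{Four M-curves of degree 8}, Funct. Anal. Appl. 36 (2002), 76--78.

\bibitem[D]{D} A. Demory, \emph{Non-primitive combinatorial patchworking of maximal real algebraic plane curves}, arXiv:2612.02308.

\bibitem[GJKW]{GJKW} Z. Geiselmann, M. Joswig, L. Kastner and M. Wack, \emph{Complete enumeration of maximal T-curves in degrees eight and nine}, arXiv:2611.16659.

\bibitem[G]{G} P. M. Gilmer, \emph{Arf invariants of real algebraic curves}, arXiv:math/0510125.

\bibitem[O1]{O1} S. Yu. Orevkov, \emph{Link theory and oval arrangements of real algebraic curves}, Topology 38 (1999), 779--810.

\bibitem[O2]{O2} S. Yu. Orevkov, \emph{Classification of flexible M-curves of degree 8 up to isotopy}, Geom. Funct. Anal. 12 (2002), 723--755.

\bibitem[O3]{O3} S. Yu. Orevkov, \emph{New M-curve of degree 8}, Funct. Anal. Appl. 36 (2002), 247--249.

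\bibitem[O4]{O4} S. Yu. Orevkov, \emph{Algebraically unrealizable complex orientations of plane real pseudoholomorphic curves}, Geom. Funct. Anal. 31 (2021), 930--947.

\bibitem[OS1]{OS1} S. Yu. Orevkov and E. I. Shustin, \emph{Flexible, algebraically unrealizable curves: rehabilitation of Hilbert--Rohn--Gudkov approach}, J. Reine Angew. Math. 551 (2002), 145--172.

\bibitem[OS2]{OS2} S. Yu. Orevkov and E. I. Shustin, \emph{Pseudoholomorphic algebraically unrealizable curves}, Mosc. Math. J. 3 (2003), 1053--1083.

\bibitem[R]{R} L. Rudolph, \emph{Algebraic functions and closed braids}, Topology 22 (1983), 191--202.

\bibitem[W]{W} J.-Y. Welschinger, \emph{Courbes alg\'ebriques r\'eelles et courbes flexibles sur les surfaces r\'egl\'ees de base $\BC P^1$}, Proc. London Math. Soc. 85 (2002), 367--392.

\end{thebibliography}

\end{document}
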